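\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{proposition}{Proposition}
\newtheorem{algorithm}{Algorithm}

\def\supp{\mathop{\rm supp}\nolimits}
\def\hess{\mathop{\rm Hess}\nolimits}
\def\grad{\mathop{\rm grad}\nolimits}
\def\nor{\mathop{\rm nor}\nolimits}
\def\med{\mathfrak{M}_{\mu}}

\begin{document}

\title{A Short Convergence Proof for the Riemannian Median Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Le Yang's theorem that the
subgradient algorithm for the Riemannian median converges whatever
the sign of the curvature. One inequality between three points, read
in two ways, shows both that the iterates stay in the given ball and
that they move towards the medians. Convergence then follows from a
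linear recursion. The proof needs no triangle comparison and no
trigonometry, and it allows a larger stepsize, which is optimal in
Euclidean spaces. We also give a short proof of the strong convexity
behind the error estimates.
\end{abstract}

\maketitle

\section{introduction}

Fermat asked for the point of the plane whose total distance to three
given points is least. Replacing the three points by a probability
measure and the plane by a Riemannian manifold leads to the
Riemannian median, a robust counterpart of the barycenter of Karcher
\cite{Karcher}. In general it has to be computed by iteration.

In Euclidean spaces the classical iteration is due to Weiszfeld
\cite{Weiszfeld}. Fletcher et al. \cite{Fletcher} carried it over to
manifolds and proved convergence in nonnegative curvature, a
restriction also present in the subgradient method of Ferreira and
Oliveira \cite{Ferreira}. Yang \cite[Theorems 4 and 5]{Yang} proved
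that a subgradient algorithm for the median converges without this
restriction, and gave an explicit stepsize that keeps the iterates in
a convex ball containing the data; see also the survey \cite{ABY}.
His proof computes the one-sided derivatives of the objective and
characterizes its minimizers. It then treats in turn the lower limit
of the values, the excursions of the iterates from sublevel sets, and
the shrinking of these sets. The stepsize comes from Alexandrov's
theorem and trigonometry in the three model spaces.

Subgradient methods under a lower curvature bound were later studied
by Wang \cite{Wang} and Ferreira et al. \cite{FLP}. For stepsizes
that need not be square summable, Bento et al. \cite{Bento} recently
extended the Euclidean analysis of Shepilov \cite{Shepilov} to
Hadamard manifolds by means of the hyperbolic law of cosines. In that
setting the objective is convex everywhere and there is no ball to
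stay in. For barycenters, staying in the ball is the main difficulty
in Afsari et al. \cite{ATV}.

Our purpose is to prove Yang's theorem in full by a shorter route,
based on two observations. First, the convexity of the distance gives
a lower bound for $\langle\exp_x^{-1}p,\exp_x^{-1}y\rangle$, which is
symmetric in $p$ and $y$. Integrated in $p$, this bound is the
subgradient inequality. With the two points exchanged, it yields the
stepsize and replaces all the triangle geometry. Second, a continuous
function on a compact set grows quadratically away from its
minimizers up to an arbitrarily small error. Hence the linear
recursion normally reserved for strongly convex problems applies in
general, and replaces the three stages above.

The other ingredients are known. We keep from \cite{Yang} the
estimate of one step by Taylor's formula, whose Hessian bound goes
back to Le \cite{Le}, and the separate treatment of points near the
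center of the ball. The recursion under exact quadratic growth is
classical, see \cite{Nedic}, and deducing general results from those
that assume a growth bound is also the theme of Grimmer
\cite{Grimmer}. Square summable stepsizes are handled by the usual
quasi-Fej\'er argument, see \cite{Correa}.

We work in the setting of \cite{Yang}. Thus $M$ is a complete
Riemannian manifold with distance $d$, and $d_p=d(\cdot,p)$. The open
ball $B=B(a,\rho)$ is convex: any two of its points are joined by a
unique shortest geodesic of $M$, and this geodesic lies in $B$. On the
closed ball $\bar B$ the sectional curvatures satisfy
$\delta\leq K\leq\Delta$, and $\rho<\pi/(4\sqrt{\Delta})$ if
$\Delta>0$. Then no $x\in\bar B$ is a cut point of any $p\in B$, and
the shortest geodesic between them lies in $\bar B$.\footnote{This is
taken for granted in \cite{Yang}. It follows from the basic facts on
cut points \cite[Chapter 13]{doCarmo}. A geodesic in $B$ has no cut
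point: such a point, being at distance less than $2\rho$, would not be
conjugate, and convexity excludes a second shortest geodesic. So
geodesics in $B$ minimize, and $d_a$ is convex along them by
\eqref{hess}. If $x\in\partial B$, a limit of such geodesics is a
shortest one from $x$ to $p$. By the convexity of $d_a$ it lies in $B$
except for $x$. Prolonged slightly beyond $p$, it therefore still
minimizes. Hence neither of $x$, $p$ is a cut point of the other.}

\begin{notation}
Let $S_\kappa$ solve $S''+\kappa S=0$ with $S(0)=0$ and $S'(0)=1$. We
put $D=S_\Delta'(2\rho)/S_\Delta(2\rho)>0$ and
\[
C=
\begin{cases}
1 & \text{if $\delta\geq0$;}\\
2\rho\sqrt{-\delta}\coth(2\rho\sqrt{-\delta}) & \text{if $\delta<0$.}
\end{cases}
\]
\end{notation}

We quote the Hessian comparison theorem \cite[pp.~152--154]{Sakai}.
For $p\in B$ and $x\in\bar B$ at distance $r>0$, and for $v\in T_xM$
with component $v^{\nor}$ orthogonal to $\exp_x^{-1}p$, it states that
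\begin{equation}\label{hess}
\frac{S_\Delta'(r)}{S_\Delta(r)}\,|v^{\nor}|^2\leq\hess d_p(v,v)\leq
\frac{S_\delta'(r)}{S_\delta(r)}\,|v^{\nor}|^2.
\end{equation}
Since $r\leq2\rho$, the left coefficient is at least $D$ and the right
one is at most $C/r$. Each side gives one half of the following lemma.

\begin{lemma}\label{two}
Let $x\in\bar B$ and $p,y\in B$.

i) We have
\[
\langle\exp_x^{-1}p,\,\exp_x^{-1}y\rangle\geq
d(x,p)\,\big(d(x,p)-d(p,y)\big).
\]

ii) If $\exp_x(sv)\in\bar B$ for all $s\in[0,1]$, then
\[
d^2(\exp_xv,y)\leq d^2(x,y)-2\langle v,\exp_x^{-1}y\rangle+C|v|^2.
\]
\end{lemma}

\begin{proof}
$i)$ We may assume $p\neq x$. Along a geodesic in $\bar B$ the
function $d_p$ is convex: its second derivative is nonnegative away
from $p$, and near a passage through $p$ it is a multiple of
$|t-t_0|$. On the geodesic from $x$ to $y$ this gives
$d_p(y)\geq d_p(x)+\langle\grad d_p(x),\exp_x^{-1}y\rangle$, where
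$\grad d_p(x)=-\exp_x^{-1}p/d(x,p)$.

$ii)$ The smooth function $\frac12d_y^2$ has gradient $-\exp_x^{-1}y$
at $x$. Since $C\geq1$, its Hessian satisfies
\[
\hess\tfrac12d_y^2(w,w)=|w|^2-|w^{\nor}|^2+d_y\hess d_y(w,w)\leq C|w|^2
\]
on $\bar B\setminus\{y\}$, and it equals $|w|^2$ at $y$. Apply
Taylor's formula.
\end{proof}

\section{the median and the descent direction}

Let $\mu$ be a probability measure with support in $B$, so that
\[
\sigma=\max\{d(p,a):p\in\supp\mu\}<\rho .
\]

\begin{definition}
The medians of $\mu$ are the minimizers of the 1-Lipschitz function
\[
f(x)=\int_M d(x,p)\,\mu(dp),\qquad x\in\bar B.
\]
They form a nonempty compact set $\med$. We write $f_*=\min f$.
\end{definition}

\begin{notation}
For $x\in\bar B$ and $y\in B$ we put
\[
H(x)=-\int_{M\setminus\{x\}}\frac{\exp_x^{-1}p}{d(x,p)}\,\mu(dp),
\qquad G(x,y)=\langle-H(x),\,\exp_x^{-1}y\rangle .
\]
\end{notation}

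Clearly $|H(x)|\leq1$. The number $G(x,y)$ measures how well $-H(x)$
points towards $y$. The two readings of Lemma \ref{two} i) bound it
from below when $y$ is the center of the ball and when $y$ is a median.

\begin{proposition}\label{inward}
Let $x\in\bar B$.

i) If $R=d(x,a)>\sigma$, then $G(x,a)\geq(R-\sigma)/2$, and
$x\notin\med$.

ii) For every $m\in\med$,
\[
G(x,m)\geq f(x)-f_*+\mu\{x\}\,d(x,m).
\]
In particular, $x\in\med$ whenever $|H(x)|\leq\mu\{x\}$.
\end{proposition}

\begin{proof}
$i)$ For $p\in\supp\mu$, Lemma \ref{two} i) with $(a,p)$ in place of
$(p,y)$ gives
\[
\langle\exp_x^{-1}p,\,\exp_x^{-1}a\rangle\geq R(R-\sigma)>0.
\]
Dividing by $d(x,p)\leq2R$ and integrating, we obtain the bound. The
positivity also shows that each such $d_p$ strictly decreases while
$x$ moves towards $a$, until $d(x,a)=\sigma$. So $x$ does not minimize
$f$.

$ii)$ By i) we have $m\in B$. Take $y=m$ in Lemma \ref{two} i), divide
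by $d(x,p)$ and integrate over $p\neq x$. The last assertion follows
because $G(x,m)\leq|H(x)|\,d(x,m)$.
\end{proof}

\section{convergence of the subgradient algorithm}

When $H(x)\neq0$, let $\gamma_x(t)=\exp_x(-tH(x)/|H(x)|)$. The
algorithm of \cite{Yang} is the following.

\begin{algorithm}\label{algo}\mbox{}\\
\textbf{Step 1:} Start from any $x_0\in\bar B$, with $k=0$.\\
\textbf{Step 2:} Stop if $|H(x_k)|\leq\mu\{x_k\}$.\\
\textbf{Step 3:} Otherwise put $x_{k+1}=\gamma_{x_k}(t_k)$, where
$t_k>0$ is such that $x_{k+1}\in\bar B$. Increase $k$ by one and
return to Step 2.
\end{algorithm}

If the algorithm stops, we continue the sequence as a constant one.
Suppose that $\gamma_x[0,t]\subset\bar B$, $y\in B$ and
$G(x,y)\geq0$. Since $|H(x)|\leq1$, Lemma \ref{two} ii) gives
\begin{equation}\label{step}
d^2(\gamma_x(t),y)\leq d^2(x,y)-2t\,G(x,y)+Ct^2.
\end{equation}
The choice $y=a$ tells us how long a step may be.

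\begin{lemma}\label{stay}
Let $\beta=(\rho-\sigma)/C$. Then $\gamma_x[0,\beta]\subset\bar B$ for
every $x\in\bar B$ with $H(x)\neq0$.
\end{lemma}

\begin{proof}
Let $R=d(x,a)$. If $R\leq\sigma$, the triangle inequality suffices. If
$R>\sigma$, then $G(x,a)>0$, so $d_a\circ\gamma_x$ initially
decreases. Were the lemma false, there would thus be $T\in(0,\beta)$
with $\gamma_x[0,T]\subset\bar B$ and $d(\gamma_x(T),a)=\rho$. Now
$CT<\rho-\sigma$ and $T,R\leq\rho$, so \eqref{step} and Proposition
\ref{inward} i) lead to the contradiction
\[
\rho^2\leq R^2-T(R-\sigma)+CT^2<R^2+T(\rho-R)
\leq\rho R+\rho(\rho-R)=\rho^2.\qedhere
\]
\end{proof}

Next we choose $y=m\in\med$. By Proposition \ref{inward} ii), every
step with $\gamma_{x_k}[0,t_k]\subset\bar B$ satisfies
\begin{equation}\label{fund}
d^2(x_{k+1},m)\leq d^2(x_k,m)-2t_k\big(f(x_k)-f_*\big)+Ct_k^2.
\end{equation}
We can now prove Yang's theorem.

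\begin{theorem}\label{main}
Any stepsizes in $(0,\beta]$ may be used in Algorithm \ref{algo}. For
every run of the algorithm, with these or other stepsizes, the
conditions
\[
\lim_{k\to\infty}t_k=0\quad\text{and}\quad\sum_{k=0}^\infty t_k=+\infty
\]
imply that $d(x_k,\med)\to0$ and $f(x_k)\to f_*$. If in addition
$\sum_kt_k^2<+\infty$, then $(x_k)_k$ converges to a point of $\med$.
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{stay}. If the algorithm stops, it
does so at a median by Proposition \ref{inward} ii). Otherwise we
discard finitely many terms so that $t_k\leq\beta$, and \eqref{fund}
holds for all $k$. Let $u=d^2(\cdot,\med)$ and $u_k=u(x_k)$, and let
$m_k$ be a median nearest to $x_k$.

Fix $\varepsilon>0$. On the compact set
$\{x\in\bar B:u(x)\geq\varepsilon\}$, the positive continuous function
$2(f-f_*)/u$ has a lower bound $\lambda>0$. Therefore
\[
2(f-f_*)\geq\lambda(u-\varepsilon)\qquad\text{on all of }\bar B.
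\]
For large $k$ we have $\lambda t_k\leq1$ and
$Ct_k\leq\lambda\varepsilon$, and then \eqref{fund} with $m=m_k$ gives
\[
u_{k+1}-2\varepsilon\leq(1-\lambda t_k)(u_k-2\varepsilon).
\]
The product of the factors $1-\lambda t_k$ tends to $0$ because
$\sum_kt_k=+\infty$, so $\limsup_k u_k\leq2\varepsilon$. Hence
$u_k\to0$, and $f(x_k)\to f_*$ since $f$ is 1-Lipschitz.

Finally, summing \eqref{fund} with $m=m_k$ fixed gives
\[
d^2(x_n,m_k)\leq u_k+C\sum_{i\geq k}t_i^2\qquad\text{for all }n\geq k.
\]
If $\sum_kt_k^2<+\infty$, the right side tends to $0$ as $k\to\infty$.
So $(x_k)_k$ is a Cauchy sequence, and its limit is in $\med$.
\end{proof}

The stepsize bounds in \cite[Theorem 5]{Yang} and \cite{ABY} are at
most $(\rho-\sigma)/(C+1)<\beta$, so Theorem \ref{main} contains those
statements. In Euclidean spaces $\beta=\rho-\sigma$ cannot be
increased. Indeed, if $\mu$ is the Dirac mass at $p\neq a$ and $x$
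lies strictly between $a$ and $p$, then $\gamma_x$ leaves $\bar B$ at
time $\rho-\sigma+d(x,p)$.

\section{uniqueness and error estimates}

Theorem \ref{main} does not depend on this section. Here we recover
the error estimates, under the condition introduced in \cite{Yang}:

\medskip
\emph{$\ast$\quad No geodesic segment in $\bar B$ has full
$\mu$-measure.}
\medskip

\begin{notation}
For a unit vector $v$ at $x\in\bar B$ and for $p\in B$, let $s(v,p)$
be $\sin^2\angle(v,\exp_x^{-1}p)$ if $p\neq x$, and $0$ if $p=x$. We put
\[
Q(v)=\int_Ms(v,p)\,\mu(dp),\qquad\tau=\frac D2\,\inf_vQ(v).
\]
\end{notation}

The constant in \cite[Theorem 3]{Yang} arises by estimating this same
integral from below through Toponogov's theorem. We keep the infimum
itself and do not rederive that estimate.

\begin{theorem}\label{strong}
Under condition $\ast$ we have $\tau>0$, and $f(\gamma(t))-\tau t^2$
is convex in $t$ for every unit speed geodesic
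$\gamma:[0,b]\to\bar B$. Consequently there is only one median $m$, and
\[
f(x)-f_*\geq\tau\,d^2(x,m),\qquad x\in\bar B.
\]
\end{theorem}

\begin{proof}
Each $s(\cdot,p)$ is nonnegative and lower semicontinuous, and by
Fatou's lemma so is $Q$. Hence $Q$ attains its infimum on the compact
set of unit vectors over $\bar B$. If $Q(v)=0$, then almost every $p$
lies on the geodesic segment in $\bar B$ tangent to $v$, which $\ast$
forbids. Thus $\tau>0$.

For $p\in B$ the function
\[
t\longmapsto d_p(\gamma(t))-D\int_0^t(t-r)\,s(\dot\gamma(r),p)\,dr
\]
is convex. Away from $p$ this follows from \eqref{hess}, and near a
passage through $p$ the function $s(\dot\gamma(r),p)$ vanishes.
Integrating in $p$ and adding the convex function
$\int_0^t(t-r)\big(D\,Q(\dot\gamma(r))-2\tau\big)dr$, we find that
$f(\gamma(t))-\tau t^2$ is convex. If $\gamma$ starts at a median,
this function has nonnegative right derivative at $0$, so it is at
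least $f_*$ throughout. This gives the inequality and the uniqueness.
\end{proof}

In other words, under $\ast$ the growth inequality in the proof of
Theorem \ref{main} holds with $\varepsilon=0$ and $\lambda=2\tau$.

\begin{proposition}\label{error}
Assume $\ast$. Then $d(x_k,m)\leq\rho+\sigma$, and every step with
$\gamma_{x_k}[0,t_k]\subset\bar B$ satisfies
\[
d^2(x_{k+1},m)\leq(1-2\tau t_k)\,d^2(x_k,m)+Ct_k^2.
\]
In particular, if $n\geq\max\{2,1/(\tau\beta)\}$ and
$t_k=1/(\tau(k+n))$, then
\[
d^2(x_k,m)\leq\frac A{k+n},\qquad\text{where}\quad
A=\max\{n(\rho+\sigma)^2,\,C/\tau^2\}.
\]
\end{proposition}

\begin{proof}
Proposition \ref{inward} i) gives $d(m,a)\leq\sigma$, and the
recursion is \eqref{fund} combined with Theorem \ref{strong}. The last
bound follows by induction, since $t_k\leq\beta$ and, with $j=k+n$,
\[
\Big(1-\frac2j\Big)\frac Aj+\frac A{j^2}=\frac{A(j-1)}{j^2}
\leq\frac A{j+1}.\qedhere
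\]
\end{proof}

The bounds in \cite[Propositions 4 and 5]{Yang} are obtained by
iterating this same recursion.

\end{document}
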